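\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,framed}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\de}{{\rm d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\PP}{\mathbb{P}}
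\newcommand{\Sy}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\zin}{z_{\rm in}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Solvability of Euler-Poincar\'e hybrid plasma models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holm and Tronci derived three hybrid Vlasov-MHD models from Euler-Poincar\'e principles. We determine which of them define an evolution in Sobolev spaces, and we repair those that do not. The current-coupling scheme is locally well-posed. Both pressure-coupling schemes have no solution for generic $H^s$ data, even if nearly half of the derivatives may be lost. We construct a family of Euler-Poincar\'e principles that contains all three models and retains their conservation of energy and cross helicity and their circulation laws. It includes a filtered version of each pressure-coupling scheme that is locally well-posed with no smallness or stability condition. For analytic data, the filtered solutions converge to solutions of the original schemes at second order in the filter width.
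\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The initial value problem for hybrid Vlasov-MHD models}

A hybrid plasma model treats a magnetized bulk by magnetohydrodynamics (MHD) and a population of hot particles by kinetic theory. The particles act on the bulk either through their current or through their pressure tensor \cite{Park}. Tronci \cite{Tronci} found Hamiltonian structures for the current-coupling scheme and for two variants of the pressure-coupling scheme. Holm and Tronci \cite{HT} then obtained these three systems from Hamilton's principle, together with their circulation laws and cross helicities. The construction has since been extended to low-frequency kinetics \cite{BT,CBT} and to Hall MHD \cite{KTM}.

A variational principle does not guarantee that its equations can be solved. For current coupling, Cheng, S\"uli and Tronci \cite{CST} constructed global weak solutions of the incompressible model with viscosity and resistivity. For pressure coupling we know of no existence theorem, although the evidence has been favourable. The conventional scheme has a spurious high-frequency instability around isotropic equilibria, which the first variational scheme removes \cite{TTCM}. Energy-Casimir stability conditions are also available \cite{TTM}.

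We show that both variational pressure-coupling schemes are nevertheless ill-posed. Waves that propagate almost perpendicularly to the magnetic field have a small phase speed, so they resonate with the bulk of the hot distribution. A generic asymmetry of that distribution amplifies some of them at a rate proportional to the wavenumber. We also show that the defect can be removed inside Hamilton's principle, by smoothing the velocity of the frame in which the particle energy is measured.

Several ingredients come from earlier work. The change of frame that relates the two couplings is explained in \cite{CBT}. Smoothing inside a Lagrangian is the idea of the $\alpha$-models \cite{HMR}, and spatial averaging has been used to obtain a well-posed thick spray model \cite{FBD}. The excitation of Alfv\'en waves by hot particle gradients is classical \cite{RR}. Ill-posedness caused by kinetic instabilities is known for singular Vlasov equations \cite{HKN} and for linearized sprays \cite{BDFG}; see \cite{EHK} for well-posedness of thick sprays under a stability condition. Our passage from instability to non-existence adapts the method of Lax \cite{Lax} to a kinetic system. Its model is M\'etivier's theorem for finite systems \cite{Metivier,NT}, which has a similar range of exponents. The new points are the filtered principles, and the proof that pressure coupling is unstable on a \emph{dense} set of states.

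\subsection{Plan of the paper and results}

\begin{enumerate}
\item Section \ref{sec:family} introduces a Lagrangian depending on a filter $S$, in two variants, and derives its equations and invariants (Theorem \ref{thm:EP}). The three hybrid MHD schemes of \cite{HT} are the cases $S=0$ and $S=1$.

\item Section \ref{sec:wp} proves local well-posedness in $H^s$, $s\ge5$, whenever $S$ gains one derivative (Theorem \ref{thm:wp}). This covers current coupling and the filters $S_\alpha=(1-\alpha^2\Delta)^{-1}$. For analytic data, the original pressure-coupling schemes have solutions, and the filtered schemes approximate them with error $O(\alpha^2)$ (Theorem \ref{thm:limit}).

\item Section \ref{sec:ill} proves that, for $s\ge10$ and a residual set of $H^s$ data, neither original pressure-coupling scheme has a solution in $H^{\lceil s/2\rceil+5}$ on any time interval (Theorem \ref{thm:ill}). The same holds for every constant $S\neq0$ in the first variant.

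\item Section \ref{sec:concl} compares the schemes and states the limits of the results.
\end{enumerate}

\subsection{Notation and the Euler-Poincar\'e equations}

Space is the torus $\TT^3=(\RR/2\pi\mathbb{Z})^3$. We set $\mu_0=m_h=1$ and write $a_h$ for the charge-to-mass ratio of the hot particles. The bulk pressure $\pr=\rho^2\,\mathcal U'(\rho)$ is smooth, with $\pr'>0$. The distribution $f(\bx,\bv,t)$ has compact support in $\bv$, and its moments are
\[
n=\int f\,\de^3\bv\,,\qquad \bK=\int\bv f\,\de^3\bv\,,\qquad \PP=\int\bv\otimes\bv\,f\,\de^3\bv\,.
\]
We put $\bJ=\nabla\times\bB$, $D_t=\partial_t+\bU\cdot\nabla$ and $(\nabla\bU\cdot\bv)_i=v_j\partial_iU_j$. The Lie derivative of a momentum density is
\[
\pounds_{\bU}\bmm=(\bU\cdot\nabla)\bmm+(\nabla\cdot\bU)\bmm+\nabla\bU\cdot\bmm\,,
\qquad\text{so that}\qquad \int\bU\cdot\pounds_{\bU}\bmm\,\de^3\bx=0\,.
\]
A state is $z=(\rho,\bU,\bB,f)$. Its norm $\|z\|_s$ is that of $H^s(\TT^3)$ for the fluid components and of $H^s(\TT^3\times\RR^3)$ for $f$. In variational statements $\bB=\nabla\times\bA$. The evolution equations make sense for any divergence-free $\bB$.

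Let $\bX=(\bu,\ba)$ be the Eulerian velocity of the particle flow in phase space. For a Lagrangian $l(\bU,\rho,\bA,\bX,f)$, the Euler-Poincar\'e variations are
\begin{equation}\label{vars}
\delta\bU=\partial_t\bxi+[\bU,\bxi]\,,\quad \delta(\rho,\bA)=-\pounds_{\bxi}(\rho,\bA)\,,\quad
\delta\bX=\partial_t\mathbf Z+[\bX,\mathbf Z]\,,\quad \delta f=-\pounds_{\mathbf Z}f\,.
\end{equation}
Here $[\bU,\bxi]=\bU\cdot\nabla\bxi-\bxi\cdot\nabla\bU$, and $\bxi,\mathbf Z$ vanish at the initial and final times. The density $\rho$ and the one-form $\bA$ are advected by $\bU$, and the density $f$ by $\bX$. By \cite{HMR,CHHM,HT}, the action is stationary exactly when
\begin{align}
(\partial_t+\pounds_{\bU})\frac{\delta l}{\delta\bU}&=\rho\nabla\frac{\delta l}{\delta\rho}-\frac{\delta l}{\delta\bA}\times\bB+\Big(\nabla\cdot\frac{\delta l}{\delta\bA}\Big)\bA\,,\label{EP1}\\
(\partial_t+\pounds_{\bX})\frac{\delta l}{\delta\bX}&=f\,\nabla_{(\bx,\bv)}\frac{\delta l}{\delta f}\,.\label{EP2}
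\end{align}

\section{Filtered coupling schemes}\label{sec:family}

\subsection{Formulation of the model}

Let $S$ be a Fourier multiplier on $\TT^3$ with a bounded, real, even scalar symbol $\sigma(\bk)$. Given an auxiliary vector field $\bV$, put
\[
\bW=S(\bU+\bV)\,,\qquad \varphi=\tfrac12S|\bV|^2\,,\qquad \bj=\bK+n(\bW-\bU)\,.
\]
In the \emph{first variant}, $\bV=0$. In the \emph{second variant}, we assume $Sn>0$ and set
\begin{equation}\label{V}
\bV=-S\bK/Sn\,.
\end{equation}
The model is
\begin{align}
&\rho D_t\bU+\nabla\pr-\bJ\times\bB=-S\big(\nabla\cdot\PP+\pounds_{\bW}\bK+n\nabla\varphi\big)+\pounds_{\bU}S\bK-a_h(1-S)(\bj\times\bB)\,,\label{mom}\\
&\partial_tf+(\bv+\bW)\cdot\partial_\bx f+\big(a_h(\bv+\bW-\bU)\times\bB-\nabla\bW\cdot\bv-\nabla\varphi\big)\cdot\partial_\bv f=0\,,\label{vlasov}\\
&D_t\rho+\rho\nabla\cdot\bU=0\,,\qquad D_t\bB+(\nabla\cdot\bU)\bB-(\bB\cdot\nabla)\bU=0\,.\label{adv}
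\end{align}
Since $\nabla\cdot\bB$ obeys a continuity equation, the constraint $\nabla\cdot\bB=0$ is preserved.

The schemes of \cite{Tronci,HT} are special cases.
\begin{itemize}
\item First variant, $S=0$. The right side of \eqref{mom} is $a_h(n\bU-\bK)\times\bB$. This is current coupling.
\item First variant, $S=1$. Here $\bW=\bU$ and the right side is $-\nabla\cdot\PP$. This is the first pressure-coupling scheme.
\item Second variant, $S=1$. Here $\bV=-\bK/n$ and the right side is $-\nabla\cdot(\PP-\bK\otimes\bK/n)$. This is the second pressure-coupling scheme.
\end{itemize}
The filter $S_\alpha=(1-\alpha^2\Delta)^{-1}$ therefore couples through the pressure at scales well above $\alpha$, and through the current at scales well below it.

\subsection{Euler-Poincar\'e derivation}

Consider the Lagrangian
\begin{multline}\label{lag}
l=\int\Big(\tfrac12\rho|\bU|^2-\rho\,\mathcal U(\rho)-\tfrac12|\nabla\times\bA|^2\Big)\de^3\bx\\
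+\int f\Big(\tfrac12|\bu-\bW|^2+\tfrac12|\bu-\bW-\bv|^2-\varphi+a_h(\bu-\bU)\cdot\bA\Big)\de^3\bx\,\de^3\bv\,.
\end{multline}
For $S=0$ it is the current-coupling Lagrangian of \cite{HT}. For $S=1$, the shift $\bu\to\bu+\bU+\bV$ gives the two pressure-coupling Lagrangians of that paper.

\begin{theorem}\label{thm:EP}
For every $S$, the system \eqref{mom}-\eqref{adv} arises from $\delta\int l\,\de t=0$ with the Lagrangian \eqref{lag} and the variations \eqref{vars}. In the second variant, $\bV$ is varied freely and its Euler-Lagrange equation is \eqref{V}.
\end{theorem}

\begin{proof}
We have $\delta l/\delta\bX=f(\boldsymbol\pi,0)$, where $\boldsymbol\pi=2(\bu-\bW)-\bv+a_h\bA$. Where $f\neq0$, equation \eqref{EP2} becomes
\begin{equation}\label{poinc}
(\partial_t+\pounds_\bX)(\boldsymbol\pi\cdot\de\bx)=\de\,(\delta l/\delta f)\,.
\end{equation}
The $\bv$-components give $\bu=\bv+\bW$, so $\boldsymbol\pi=\bv+a_h\bA$. The $\bx$-components then give
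\[
\ba+a_h\big(\partial_t\bA+\bu\cdot\nabla\bA\big)=-\nabla\bW\cdot\bv-\nabla\varphi+a_h\nabla\bA\cdot\bu-a_h\nabla(\bU\cdot\bA)\,.
\]
Since $\partial_t\bA+\nabla(\bU\cdot\bA)=\bU\times\bB$, we find $\ba=a_h(\bu-\bU)\times\bB-\nabla\bW\cdot\bv-\nabla\varphi$. The field $\bX$ is divergence-free, so the advection law for $f$ is \eqref{vlasov}. Its first two moments are
\begin{equation}\label{moments}
\partial_tn+\nabla\cdot(\bK+n\bW)=0\,,\qquad
\partial_t\bK+\pounds_{\bW}\bK+\nabla\cdot\PP+n\nabla\varphi=a_h\,\bj\times\bB\,.
\end{equation}
Because $S$ is self-adjoint, the other derivatives are
\[
\frac{\delta l}{\delta\bV}=-S\bK-(Sn)\bV,\quad
\frac{\delta l}{\delta\bU}=\rho\bU-S\bK-a_hn\bA,\quad
\frac{\delta l}{\delta\bA}=a_h\bj-\bJ,\quad
\frac{\delta l}{\delta\rho}=\frac{|\bU|^2}2-(\rho\,\mathcal U)'.
\]
The first yields \eqref{V}. By \eqref{moments}, $(\partial_t+\pounds_{\bU})(n\bA)=-(\nabla\cdot\bj)\bA$. Hence the terms proportional to $\bA$ cancel in \eqref{EP1}, which leaves
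\begin{equation}\label{momform}
\rho D_t\bU+\nabla\pr-(\partial_t+\pounds_{\bU})S\bK=(\bJ-a_h\bj)\times\bB\,.
\end{equation}
Eliminating $\partial_t\bK$ by \eqref{moments} gives \eqref{mom}. Conversely, the same calculations show that a solution of \eqref{mom}-\eqref{adv}, with this $\bX$, satisfies \eqref{EP1}-\eqref{EP2}.
\end{proof}

\subsection{Discussion}

\noindent\textbf{Circulation and helicities.}\quad
Put $\boldsymbol\Upsilon=\bU-S\bK/\rho$ and $\boldsymbol\Psi=\rho^{-1}(\bJ-a_h\bj)\times\bB$. Equation \eqref{momform} says that $(\partial_t+\pounds_{\bU})(\boldsymbol\Upsilon\cdot\de\bx)-\boldsymbol\Psi\cdot\de\bx$ is exact. Together with \eqref{poinc}, this gives
\[
\frac{\de}{\de t}\oint_{\gamma_t}\boldsymbol\Upsilon\cdot\de\bx=\oint_{\gamma_t}\boldsymbol\Psi\cdot\de\bx\,,\qquad
\frac{\de}{\de t}\oint_{\zeta_t}(\bv+a_h\bA)\cdot\de\bx=0\,,
\]
for loops $\gamma_t$ moving with $\bU$ and $\zeta_t$ moving with $\bX$. Since $\bB$ is frozen in and $\boldsymbol\Psi\cdot\bB=0$, both $\int\bA\cdot\bB\,\de^3\bx$ and the cross helicity $\int\boldsymbol\Upsilon\cdot\bB\,\de^3\bx$ are conserved.

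\medskip
\noindent\textbf{Energy.}\quad
The conserved energy is $E_1+E_2+E_3$, where
\[
E_1=\int\Big(\tfrac12\rho|\bU|^2+\rho\,\mathcal U+\tfrac12|\bB|^2\Big),\qquad
E_2=\tfrac12\iint f|\bv|^2,\qquad E_3=-\tfrac12\int(Sn)|\bV|^2.
\]
Indeed, \eqref{momform}, \eqref{vlasov} and \eqref{V} give
\begin{gather*}
\dot E_1=\int S\bU\cdot\partial_t\bK-a_h\bU\cdot(\bj\times\bB)\,,\qquad
\dot E_3=\int S\bV\cdot\partial_t\bK+\varphi\,\partial_tn\,,\\
\dot E_2=\int\bW\cdot(\nabla\cdot\PP)-\bK\cdot\nabla\varphi-a_h(\bW-\bU)\cdot(\bj\times\bB)\,,
\end{gather*}
and the sum vanishes by \eqref{moments}.

\medskip
\noindent\textbf{Static equilibria.}\quad
In the first variant, a steady state with $\bU=0$ obeys a kinetic equation that does not involve $S$. Its first moment is $\nabla\cdot\PP=a_h\bK\times\bB$, so the right side of \eqref{mom} equals $-\nabla\cdot\PP$. Thus neither the energy nor the static equilibria of this variant depend on the filter.

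\section{Smoothing filters}\label{sec:wp}

\subsection{Local well-posedness}

\begin{theorem}\label{thm:wp}
Suppose $|\sigma(\bk)|\le C(1+|\bk|)^{-1}$, and let $s\ge5$ be an integer. Let $\zin\in H^s$ satisfy $\rho>0$, $\nabla\cdot\bB=0$ and $f\ge0$, with $f$ supported in $|\bv|\le R$. In the second variant, assume also $Sn>0$. Then \eqref{mom}-\eqref{adv} has a unique solution $z\in C([0,T];H^s)$ with $z(0)=\zin$, for some $T>0$.

The time $T$ is uniform when $\|\zin\|_s$, $R$, $\sup1/\rho$ and, in the second variant, $\sup1/Sn$ are bounded. On such sets the solution depends on the data Lipschitz continuously in $L^2$, and continuously in $H^{s'}$ for every $s'<s$.
\end{theorem}

\begin{proof}
Put $\bmm=S\bK$ and write the fluid equations as
\begin{align*}
&(\pr'/\rho)D_t\rho+\pr'\,\nabla\cdot\bU=0\,,\\
&\rho D_t\bU+\pr'\nabla\rho+\nabla\bB\cdot\bB-(\bB\cdot\nabla)\bB-(\nabla\cdot\bU)\bmm-\nabla\bU\cdot\bmm=\mathbf g\,,\\
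&D_t\bB+(\nabla\cdot\bU)\bB-(\bB\cdot\nabla)\bU=0\,,
\end{align*}
where
\[
\mathbf g=(\bU\cdot\nabla)\bmm-S\big(\nabla\cdot\PP+\pounds_{\bW}\bK+n\nabla\varphi\big)-a_h(1-S)(\bj\times\bB)\,.
\]
The left side is the symmetric hyperbolic form of MHD, plus two terms containing $\bmm$. Their symbol is $-(\bmm\otimes\bk+\bk\otimes\bmm)$, which is also symmetric.

Consider states obeying bounds of the kind listed in the theorem. The moments of $f$ are bounded in $H^s$, and $S$ gains one derivative. Hence $\bmm,\bV,\bW,\varphi$ are bounded in $H^{s+1}$. It follows that $\mathbf g$ and the coefficients of $\bX$, which is affine in $\bv$, are bounded in $H^s$. On the same set, $z\mapsto(\bmm,\bV,\bW,\varphi)$ is Lipschitz from $L^2$ to $H^1$. Therefore $\mathbf g$ and the coefficients of $\bX$ are Lipschitz functions of $z$ from $L^2$ to $L^2$.

Start from $z^0=\zin$. Define $z^{\nu+1}$ by solving the linear symmetric system above and the linear transport equation \eqref{vlasov}, with coefficients and source evaluated at $z^\nu$. Since $s>6/2+1$, the linear $H^s$ estimate \cite{Kato,Majda} applies to both and gives
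\[
\|z^{\nu+1}(t)\|_s\le C_0e^{Ct}\big(\|\zin\|_s+Ct\big)\,.
\]
Here $C_0$ depends only on the range of $\rho^\nu$, while $C$ depends on the bounds for $z^\nu$ and on $\|\partial_tz^\nu\|_{s-1}$. The equations bound $\|\partial_tz^{\nu+1}\|_{s-1}$ in terms of the bounds for $z^\nu$ and $z^{\nu+1}$, and $|\dot\bv|\le C(1+|\bv|)$ along characteristics. For small $T$, induction therefore keeps the iterates bounded in $H^s$ and supported in $|\bv|\le R+1$. It also keeps $\rho^\nu$ and $Sn^\nu$ uniformly close to their initial values.

The $L^2$ estimate and the Lipschitz bounds give
\[
\|z^{\nu+1}-z^\nu\|_0(t)\le C\int_0^t\|z^\nu-z^{\nu-1}\|_0\,\de t'\,.
\]
So the iterates converge in $C([0,T];L^2)$, and by interpolation in $C([0,T];H^{s'})$ for $s'<s$. The limit solves linear equations with coefficients and source in $L^\infty H^s$, so it lies in $C([0,T];H^s)$ by the linear theory. The same $L^2$ estimate, applied to two solutions, gives uniqueness and the dependence on the data.
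\end{proof}

\begin{remark}[Lagrangian paths and vacuum]
The fields $\bU$ and $\bX$ are $C^1$ and generate flows of diffeomorphisms. When $\bB=\nabla\times\bA$, these flows are stationary paths for the action of \eqref{lag}. For $\alpha>0$, the operator $S_\alpha$ is convolution with a strictly positive kernel of mass one. Hence $S_\alpha n>0$ unless $f\equiv0$, and the filtered second variant allows $n$ to vanish on open sets.
\end{remark}

\subsection{Removal of the filter}

\begin{theorem}\label{thm:limit}
Let $\pr$ be real-analytic. Let the initial fields $\rho>0$, $\bU$, $\bB$ be real-analytic, with $\nabla\cdot\bB=0$. Let $\bx\mapsto f_{\rm in}(\bx,\cdot)\ge0$ be real-analytic with values in the $C^6$ functions supported in $|\bv|\le R$. In the second variant, assume $n_{\rm in}>0$.

Then there are $T,C>0$ such that, for every $\alpha\in[0,1]$, the system with $S=S_\alpha$ has a classical solution $z^\alpha$ on $[0,T]$, and $\sup|z^\alpha-z^0|\le C\alpha^2$. Here $z^0$ solves the corresponding pressure-coupling scheme of \cite{HT}.
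\end{theorem}

\begin{proof}
Following Grenier \cite{Grenier}, write $f=\int\nu(\bx,\lambda,t)\,\delta(\bv-\bw(\bx,\lambda,t))\,\de^3\lambda$ with $|\lambda|\le R+1$. This solves \eqref{vlasov} if
\[
\partial_t\nu+\nabla\cdot\big(\nu(\bw+\bW)\big)=0\,,\qquad
\partial_t\bw+(\bw+\bW)\cdot\nabla\bw=a_h(\bw+\bW-\bU)\times\bB-\nabla\bW\cdot\bw-\nabla\varphi\,,
\]
with $\nu=f_{\rm in}(\bx,\lambda)$ and $\bw=\lambda$ at $t=0$. The moments become integrals in $\lambda$, so $Z=(\rho,\bU,\bB,\nu,\bw)$ obeys a closed system $\partial_tZ=\mathcal F_\alpha(Z)$.

Let $Y_\delta$ be the space of bounded periodic holomorphic functions on $|\im\bx|<\delta$ that are real for real $\bx$, with $(\nu,\bw)$ taking values in the $C^6$ functions of $\lambda$. As an average of translations, $S_\alpha$ has norm one on $Y_\delta$. For small $\delta\le\delta_0$ and $Z$ in a small fixed ball about $Z_{\rm in}$, the density $\rho$ stays in the domain of holomorphy of $\pr$. The real parts of $\rho$ and, in the second variant, of $S_\alpha n$ stay bounded below. Each term of $\mathcal F_\alpha$ contains at most one $\bx$-derivative. Cauchy's inequality thus gives, on that ball and uniformly in $\alpha$,
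\begin{equation}\label{CK}
\|\mathcal F_\alpha(Z)\|_{Y_{\delta'}}+\|D\mathcal F_\alpha(Z)\|_{Y_\delta\to Y_{\delta'}}\le \frac{C}{\delta-\delta'}\qquad(0<\delta'<\delta\le\delta_0)\,.
\end{equation}
Under \eqref{CK}, Nishida's theorem \cite{Nishida} provides a solution $Z^\alpha(t)$ in the ball of $Y_\delta$ for $t<c(\delta_0-\delta)$. The constant $c>0$ depends only on $C$ and the radius.

Fix $0<\delta_1<\delta_2<\delta_3<\delta_0$ and $T<c(\delta_0-\delta_3)$. Since $1-S_\alpha=-\alpha^2\Delta S_\alpha$, the function
\[
g(t)=\int_0^t\big(\mathcal F_\alpha(Z^0)-\mathcal F_0(Z^0)\big)\de t'
\]
is $O(\alpha^2)$ in $Y_{\delta_2}$. The difference $Z^\alpha-Z^0$ equals $g+\int_0^t\mathcal L\,(Z^\alpha-Z^0)\,\de t'$, where $\mathcal L$ is the average of $D\mathcal F_\alpha$ over the segment joining the two solutions. Expand this equation in a Neumann series. Applying \eqref{CK} in $i$ equal steps bounds the $i$-th term in $Y_{\delta_1}$ by
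\[
C\alpha^2\,\frac1{i!}\Big(\frac{CiT}{\delta_2-\delta_1}\Big)^i\le C\alpha^2\Big(\frac{CeT}{\delta_2-\delta_1}\Big)^i.
\]
The remainder obeys the same bound without the factor $\alpha^2$. After decreasing $T$, we obtain $\|Z^\alpha-Z^0\|_{Y_{\delta_1}}\le C\alpha^2$.

Finally, $\nu\ge0$, and $\nu$ vanishes for $|\lambda|\ge R$. If the ball is small, $\lambda\mapsto\bw$ is close to the identity in $C^6$. Then $f(\bx,\bw,t)=\nu/\det\partial_\lambda\bw$ defines a $C^5$ solution of \eqref{vlasov}, which inherits the error bound.
\end{proof}

For $\alpha>0$, these are the solutions of Theorem \ref{thm:wp}, by uniqueness.

\section{Unfiltered pressure-coupling schemes}\label{sec:ill}

\subsection{Formulation of the problem}

In this section, either $S=\theta$ is a nonzero real constant and we use the first variant, or $S=\theta=1$ and we use the second. Write the system as $\partial_tz=\mathcal F(z)$, with $\bJ\times\bB=(\bB\cdot\nabla)\bB-\nabla\bB\cdot\bB$. It is quasilinear and of first order in $\bx$.

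Fix $R>0$ and a mean value for $\bB$, for example zero. Let $\mathcal D^s$ be the set of $H^s$ data with this mean, with $\rho>0$, $\nabla\cdot\bB=0$ and $f\ge0$, and with $f$ supported in $|\bv|\le R$. In the second variant we also require $n>0$. This set is open in a closed subset of a Hilbert space, so it is a Baire space.

An \emph{$H^r$ solution} on $[0,T]$ is a solution that is bounded in $H^r$ and has bounded velocity support, with $\rho$ (and $n$, in the second variant) bounded below by a positive constant.

Let $\Sy(\bk)$ be the principal symbol of a smooth datum at a point $\bx_0$. Thus the terms of the linearized system that contain $(t,\bx)$-derivatives act on $\hat z\,e^{i(\bk\cdot\bx-\omega t)}$ as $-i(\omega-\Sy(\bk))$. It has the form
\[
\Sy(\bk)=\Sy_0(\bk)+\sum_lp_l(\bk)\langle q_l,\cdot\rangle\,,
\]
where $\Sy_0$ multiplies $\hat f$ by $\bk\cdot(\bv+\bW)$ and annihilates the fluid components. The $q_l$ extract the seven fluid components and the moments of $\hat f$ of order at most two. The $p_l$ are linear in $\bk$, and their kinetic components are smooth with compact support.

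For $\im\omega>0$, put
\[
d(\omega,\bk)=\det\big(\delta_{lm}-\langle q_l,(\omega-\Sy_0)^{-1}p_m\rangle\big)\,.
\]
Where $d\neq0$, Cramer's rule inverts $\omega-\Sy$. It also inverts the transpose $\omega-\Sy^{t}$ on $\mathcal E=\mathbb C^7\times C^\infty(\RR^3)$, smoothly in $(\omega,\bk)$. The function $d$ is holomorphic in $\omega$ and tends to $1$ as $\im\omega\to\infty$. Its zeros are therefore isolated, and the resolvent is meromorphic.

We call $\bx_0$ \emph{unstable} if, for some $\bk\in\mathbb Z^3$, the $\bU$-$\bU$ block of $(\omega-\Sy(\bk))^{-1}$ has a pole with $\im\omega>0$.

\subsection{Waves nearly perpendicular to the magnetic field}

All fields are now evaluated at $\bx_0$. Take $|\bk|=1$ and put $\Omega=\omega-\bk\cdot\bU$ and $\bc=\bv+\bW-\bU$. The subscript $\perp$ denotes components in an orthonormal basis of $\bk^\perp$. We solve $(\omega-\Sy)\hat z=(0,\be,0,0)$. Equations \eqref{vlasov} and \eqref{adv} give
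\[
\hat f=\frac{(\bv\cdot\hat\bW+\hat\varphi)\,\bk\cdot\partial_\bv f}{\bk\cdot\bc-\Omega}\,,\qquad
\Omega\hat\rho=\rho\,\bk\cdot\hat\bU\,,\qquad \Omega\hat\bB=(\bk\cdot\hat\bU)\bB-(\bk\cdot\bB)\hat\bU\,.
\]
The momentum equation, in the form \eqref{momform}, then reads
\begin{equation}\label{D}
D\hat\bU:=(\rho\Omega^2-\mathsf A)\hat\bU-\theta\Omega^2\hat\bK+\theta\Omega(\bK\otimes\bk+\bk\otimes\bK)\hat\bU=\rho\Omega\,\be\,.
\end{equation}
Here $\mathsf A$ is the symmetric matrix of the quadratic form $\rho\pr'(\bk\cdot\hat\bU)^2+\big((\bk\cdot\bB)\hat\bU-(\bk\cdot\hat\bU)\bB\big)^2$. Once $\hat\bK$ is expressed through $\hat\bU$, the $\bU$-$\bU$ block of the resolvent is $\rho\Omega D^{-1}$.

\medskip
\noindent\textbf{First variant.}\quad Here $\hat\bW=\theta\hat\bU$ and $\hat\varphi=0$, so
\begin{equation}\label{D1}
D=\Omega^2(\rho-\theta^2\mathsf N)+\theta\Omega(\bK\otimes\bk+\bk\otimes\bK)-\mathsf A\,,\qquad
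\mathsf N=\int\frac{\bv\otimes\bv\ \bk\cdot\partial_\bv f}{\bk\cdot\bc-\Omega}\,\de^3\bv\,.
\end{equation}

\noindent\textbf{Second variant.}\quad Here $\bc=\bv+\bV$. Put $\bb=(1,\bc_\perp)$, with indices $(0,\perp)$, and define
\[
\mathsf M=\int\frac{\bb\otimes\bb\ \bk\cdot\partial_\bv f}{\bk\cdot\bc-\Omega}\,\de^3\bv\,,\quad
\Pi=\operatorname{diag}(0,1,1)\,,\quad \mathsf G=(\mathsf M+n\Pi)^{-1},\quad
\mathsf T\hat\bU=\Big(\frac{\bk\cdot\hat\bU}{\Omega},\hat\bU_\perp\Big).
\]
With $\bd=\hat\bU+\hat\bV$ and $\eta=(\Omega\,\bk\cdot\bd-\bV\cdot\hat\bU,\ \bd_\perp)$, we have
\[
\bv\cdot\hat\bW+\hat\varphi=\bc\cdot\bd-\bV\cdot\hat\bU=(\bk\cdot\bd)(\bk\cdot\bc-\Omega)+\bb\cdot\eta\,.
\]
Integration gives
\[
\hat n=(\mathsf M\eta)_0\,,\qquad \int\bc_\perp\hat f\,\de^3\bv=(\mathsf M\eta)_\perp\,,\qquad
\int\bk\cdot\bc\,\hat f\,\de^3\bv=-n\,\bk\cdot\bd+\Omega(\mathsf M\eta)_0\,.
\]
The linearization of $\bK+n\bV=0$ is $\int\bc\hat f\,\de^3\bv=n(\hat\bU-\bd)$, which becomes $(\mathsf M+n\Pi)\eta=n\mathsf T\hat\bU$. Also $\bd=\mathsf T^t\eta+\bk(\bV\cdot\hat\bU)/\Omega$. Consequently
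\[
\hat\bK=n(\hat\bU-\bd)-\bV\hat n=\big(n-n^2\,\mathsf T^t\mathsf G\mathsf T+\Omega^{-1}(\bK\otimes\bk+\bk\otimes\bK)\big)\hat\bU\,,
\]
and \eqref{D} gives
\begin{equation}\label{D2}
D=(\rho-n)\Omega^2+n^2\Omega^2\,\mathsf T^t\mathsf G\mathsf T-\mathsf A\,.
\end{equation}

The entries of $\mathsf N$ and $\mathsf M$ are Cauchy integrals of smooth, compactly supported functions of $\bk\cdot\bc$. They extend continuously in $(\Omega,\bk)$ to $\im\Omega\ge0$. A superscript $0$ will denote their value at $\Omega=i0$ and $\bk=\bk_0$.

\begin{proposition}\label{prop:crit}
Let $\bB\neq0$ at $\bx_0$, and let $\bk_0$ be a unit vector orthogonal to $\bB$. In the first variant, $\bx_0$ is unstable if
\begin{equation}\label{crit1}
\Xi:=\int_{\bk_0\cdot\bc=0}\big(\rho\pr'|\bv_\perp|^2+(\bB\cdot\bv)^2\big)\,\bk_0\cdot\partial_\bv f\ \de^2\bv\ \neq\ 0\,.
\end{equation}
In the second variant, $\bx_0$ is unstable if $\mathsf G^0$ exists, $n^2\mathsf G^0_{00}\neq\rho\pr'$, and
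\begin{equation}\label{crit2}
\frac{\bB\cdot\mathsf G^0_{0\perp}}{n^2\mathsf G^0_{00}-\rho\pr'}\notin\RR\,.
\end{equation}
\end{proposition}

\begin{proof}
For $\bk$ near $\bk_0$ with $\beta=\bk\cdot\bB\neq0$, substitute $\Omega=\beta\zeta$ and $\hat\bU=\beta y_0\bk+\by$, where $\by\cdot\bk=0$. Let $\bk\to\bk_0$ with $\beta$ of fixed sign. By \eqref{D1} and \eqref{D2}, the form $\beta^{-2}\,\hat\bU\cdot D\hat\bU$ converges, locally uniformly in the half-plane $\im(\beta\zeta)>0$, to
\begin{equation}\label{limitform}
h_0y_0^2+2\zeta y_0\,\bh\cdot\by+\zeta^2\,\by\cdot Q\by-\rho\pr'y_0^2-(\by-y_0\bB)^2.
\end{equation}
The coefficients do not depend on the sign of $\beta$. In the two variants they are, respectively,
\[
\begin{pmatrix}h_0&\bh^t\\ \bh&Q\end{pmatrix}
=\begin{pmatrix}0&\theta\bK_\perp^t\\ \theta\bK_\perp&\rho-\theta^2\mathsf N^0_{\perp\perp}\end{pmatrix}
\qquad\text{and}\qquad n^2\mathsf G^0+(\rho-n)\Pi\,.
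\]
Hence $\beta^{-4}\det D$ converges to the determinant $P(\zeta)$ of \eqref{limitform}, which is a polynomial.

Put $\kappa=h_0-\rho\pr'$ and replace $\by$ by $\by+y_0\bB$. The blocks of \eqref{limitform} become $\kappa+2\zeta\,\bh\cdot\bB+\zeta^2\bB\cdot Q\bB$, $\ \zeta\bh+\zeta^2Q\bB$ and $\zeta^2Q-1$. The Schur complement formula gives
\[
P(\zeta)=\kappa+2(\bh\cdot\bB)\,\zeta+\big(\bB\cdot Q\bB+\bh\cdot\bh-\kappa\operatorname{tr}Q\big)\zeta^2+O(\zeta^3)\,.
\]
In the first variant, $\kappa=-\rho\pr'$ and $\bh$ are real. By the Plemelj formula, the coefficient of $\zeta^2$ has imaginary part $-\pi\theta^2\,\Xi$. In the second variant, \eqref{crit2} says that $\bh\cdot\bB/\kappa$ is not real. In both cases $P/\kappa$ has constant term $1$ and a non-real coefficient. It therefore has a non-real root $\zeta_0$.

Choose the sign of $\beta$ so that $\im(\beta\zeta_0)>0$. By Hurwitz's theorem, $\det D$ has an isolated zero with $\im\Omega>0$ for every unit $\bk$ close enough to $\bk_0$ with this sign of $\bk\cdot\bB$. At that zero, $\rho\Omega D^{-1}$ has a pole. These directions form a nonempty open set, which contains the direction of an integer vector. Since $\Sy(\bk)$ is linear in $\bk$, the point $\bx_0$ is unstable.
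\end{proof}

\begin{lemma}\label{lem:dense}
Smooth data with an unstable point are dense in $\mathcal D^s$.
\end{lemma}

\begin{proof}
Contract $f$ slightly in $\bv$, mollify the datum, and add to $f$ a small smooth function that is positive exactly on $|\bv|<R$. This shows that smooth data with $f>0$ on $|\bv|<R$ are dense. After a further small change, we may assume $\bB(\bx_0)\neq0$ at some point. Any sufficiently small multiple of a function $g\in C_c^\infty(|\bv|<R)$ may now be added to $f$.

In the first variant, choose $\bk_0$ orthogonal to both $\bB(\bx_0)$ and $\bU(\bx_0)$. The plane in \eqref{crit1} is then $\bk_0\cdot\bv=0$. Take $g=(\bk_0\cdot\bv)\chi(\bv)$, with $\chi\ge0$ and $\chi(0)>0$. Adding a multiple of $g$ changes $\Xi$ by the same multiple of a positive number, so \eqref{crit1} can be achieved.

In the second variant, choose any unit $\bk_0\perp\bB(\bx_0)$ and put $c_\parallel=\bk_0\cdot\bc$. The plane $c_\parallel=0$ passes through $\bK/n$, which lies in the open ball. We use functions $g$ whose moments of order zero and one vanish, so that $n$ and $\bc$ are unchanged. Then $\mathsf M^0$ changes by $\langle\bb\otimes\bb\,(c_\parallel-i0)^{-2},g\rangle$. Its real and imaginary parts are given by the twelve distributions
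\[
b_ib_j\operatorname{pf}c_\parallel^{-2}\qquad\text{and}\qquad -\pi\,b_ib_j\,\delta'(c_\parallel)\qquad(i\le j)\,.
\]
These and the four functions $1,c_1,c_2,c_3$ are linearly independent on the ball. Indeed, away from the plane a linear relation gives the polynomial identity $q(\bc_\perp)+c_\parallel^2\ell(\bc)=0$, with $\ell$ affine, so $q=\ell=0$. What remains is $\tilde q(\bc_\perp)\delta'(c_\parallel)=0$, so $\tilde q=0$ as well.

Small admissible perturbations therefore move $\mathsf M^0$ over a full neighbourhood in the space of complex symmetric matrices. The expression in \eqref{crit2} is a nonconstant rational function of $\mathsf M^0$. It is thus defined and non-real on a dense open set.
\end{proof}

\subsection{Generic non-existence}

Let $s\ge10$ be an integer and put $r=\lceil s/2\rceil+5$, so that $r\le s$. For a positive integer $L$, let $E_L\subset\mathcal D^s$ consist of the data that have a solution on $[0,1/L]$ with
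\[
\|z(t)\|_r\le L\,,\qquad \rho\ge1/L\,,\qquad \operatorname{supp}f\subset\{|\bv|\le L\}\,,
\]
and also $n\ge1/L$ in the second variant. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:LM}
Let $\zin\in\mathcal D^s$ be smooth, with an unstable point $\bx_0$. There are $\bk\in\mathbb Z^3$ and $\be\in\RR^3$ such that, for every $L$, the datum
\[
\zin^\ep=\zin+\ep^{s+1/2}\cos\big(\bk\cdot(\bx-\bx_0)/\ep\big)\,(0,\be,0,0)
\]
lies outside $E_L$ whenever $1/\ep$ is a sufficiently large integer.
\end{lemma}

\begin{theorem}\label{thm:ill}
Consider either pressure-coupling scheme of \cite{HT}, or the first variant with any constant $S\neq0$. Let $s\ge10$ be an integer and $r=\lceil s/2\rceil+5$. The data that admit an $H^r$ solution on some time interval $[0,T]$, $T>0$, form a meagre subset of $\mathcal D^s$.
\end{theorem}

\begin{proof}
The set in question is $\bigcup_LE_L$. Solutions with the bounds that define $E_L$ have $\partial_tz$ bounded in $H^{r-1}$. By the Arzel\`a-Ascoli theorem, they are relatively compact in $C([0,1/L];H^{r-1})$. Their limits are solutions with the same bounds, so $E_L$ is closed.

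In Lemma \ref{lem:LM}, $\zin^\ep\in\mathcal D^s$ and $\|\zin^\ep-\zin\|_s\le C\ep^{1/2}$. Thus no smooth datum with an unstable point is interior to $E_L$. By Lemma \ref{lem:dense}, $E_L$ has empty interior.
\end{proof}

\subsection{Discussion}

\noindent\textbf{Loss of derivatives.}\quad
Since $s-r\to\infty$ as $s\to\infty$, no well-posedness theorem with a fixed loss of derivatives can hold for all large $s$, even on a small open set of data. In particular, making the hot component more rarefied does not help. Among the local schemes $S=\theta$ of the first variant, current coupling is the only well-posed one.

\medskip
\noindent\textbf{Equilibria with a hot density gradient.}\quad
Condition \eqref{crit1} holds at simple equilibria. Take $\bU=0$ and
\[
\bB=A'(x_1)\,\be_3\,,\qquad f=F_1(|\bv|^2)\,F_2\big(v_2+a_hA(x_1)\big)\,,\qquad
\pr(\rho)+\tfrac12|\bB|^2+\PP_{11}=\text{const}\,.
\]
Here $A$ is periodic, $F_2>0$, and $F_1\ge0$ has compact support with $F_1(0)>0$; all three are smooth. This is a static solution of the first variant for every $S$. For $\bk_0=\be_2$,
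\[
\Xi=F_2'(a_hA)\int_{v_2=0}\big(\rho\pr'|\bv|^2+(\bB\cdot\bv)^2\big)F_1\,\de^2\bv\,.
\]
So, for $S=1$, every point with $\bB\neq0$ and $F_2'(a_hA)\neq0$ is unstable, however small $F_1$ is. For the isotropic equilibria studied in \cite{TTCM}, $\Xi=0$, so there is no conflict with that work.

\section{Summary and conclusions}\label{sec:concl}

The Lagrangian \eqref{lag} contains the three hybrid MHD principles of \cite{HT}. Every scheme in this family has Kelvin and Poincar\'e circulation laws and conserves energy, magnetic helicity and cross helicity. The schemes differ in whether they can be solved.

\begin{framed}
\noindent\textbf{\textit{Current coupling}} ($S=0$)
\begin{itemize}
\item Locally well-posed in $H^s$ for $s\ge5$.
\end{itemize}
\noindent\textbf{\textit{Pressure coupling, both variants}} ($S=1$)
\begin{itemize}
\item Locally solvable for data analytic in $\bx$.
\item No solution in $H^{\lceil s/2\rceil+5}$ for generic $H^s$ data, $s\ge10$.
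\end{itemize}
\noindent\textbf{\textit{Filtered pressure coupling, both variants}} ($S=(1-\alpha^2\Delta)^{-1}$)
\begin{itemize}
\item Locally well-posed in $H^s$ for $s\ge5$, with no smallness or stability condition.
\item Within $O(\alpha^2)$ of the unfiltered scheme for analytic data, on a time interval independent of $\alpha$.
\end{itemize}
\end{framed}

These results concern ideal, compressible, barotropic models with full Vlasov kinetics and compact velocity support. Theorem \ref{thm:ill} does not exclude solutions that are rougher than $H^r$, and it makes no claim about generic $C^\infty$ data. The existence time in Theorem \ref{thm:wp} depends on $\alpha$, whose value is a modelling choice that we have not derived. It remains to be seen whether the guiding-center scheme of \cite{CBT} has the same instability, and whether a filter gaining less than one derivative suffices.

\appendix

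\section{Proof of Lemma \ref{lem:LM}}\label{app}

The proof tests the equation against an approximate solution of the adjoint linearized system that decays on the time scale $\ep$.

Let $\omega_0$, with $\im\omega_0>0$, be a pole of the $\bU$-$\bU$ block of $(\omega-\Sy(\bk))^{-1}$. Choose a small circle $\Gamma$ about $\omega_0$ on which $\im\omega\ge\gamma>0$, and such that $d(\cdot,\bk)$ has no other zero on or inside $\Gamma$. Some Laurent coefficient of negative order is nonzero. Hence there are coordinate vectors $\be,\be'$ and an integer $\mu\ge0$ with
\begin{equation}\label{res}
c_*:=\oint_\Gamma(\omega-\omega_0)^\mu\,\big\langle \be',(\omega-\Sy(\bk))^{-1}\be\big\rangle\,\de\omega\neq0\,.
\end{equation}
Here and below, $\be$ stands for $(0,\be,0,0)$, and likewise for $\be'$.

Suppose that $\zin^\ep\in E_L$ along a sequence $\ep\to0$, and let $z$ denote the corresponding solutions. Put $m=2r$. All constants below are independent of $\ep$.

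\medskip
\noindent\textbf{Step 1: comparison with a formal solution.}\quad
Let $z^a$ be the Taylor polynomial in $t$, of degree $m$, that the equation determines from $\zin$. It is smooth and supported in $|\bv|\le R$, and $\partial_tz^a-\mathcal F(z^a)=O(t^m)$ in every Sobolev norm. Fix $T\le1/L$ such that $\rho^a$ (and $n^a$, in the second variant) is bounded below on $[0,T]$.

Put $w=z-z^a$. Then $\|w(t)\|_r\le C$ and $\|w(0)\|_l\le C\ep^{r-l}$ for $l\le r$. For $5\le l\le r-1$, the space $H^l$ is an algebra, and so
\[
\|w(t)\|_l\le\|w(0)\|_l+C\int_0^t\|w\|_{l+1}\,\de t'+Ct^{m+1}.
\]
Downward induction from $l=r$ gives $\|w(t)\|_l\le C(\ep+t)^{r-l}$. Since $H^5\subset C^1$ in six dimensions, linearization about $z^a$ yields
\begin{equation}\label{weq}
\partial_tw+\sum_jA_j\partial_jw+A_*w=\mathcal R\,,\qquad
\|\mathcal R(t)\|_{L^\infty}\le C(\ep+t)^{2r-10}+Ct^m.
\end{equation}
The operators $A_j(t,\bx)$ and $A_*(t,\bx)$ do not depend on $\ep$, and $\sum_j\xi_jA_j(0,\bx_0)=\Sy(\bxi)$. Each is the sum of a differential operator in $\bv$ of order at most one and an operator of finite rank of the kind described in Section \ref{sec:ill}. Their transposes act continuously on $\mathcal E$, and they are smooth in $(t,\bx)$ and periodic in $\bx$.

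Regard $w$ as a periodic function on $\RR^3$. For $\psi(t,\bx)\in\mathcal E$ rapidly decreasing in $\bx$, we have
\begin{equation}\label{dual}
\frac{\de}{\de t}\int_{\RR^3}\langle w,\psi\rangle\,\de^3\bx=\int_{\RR^3}\big(\langle w,\mathcal P\psi\rangle+\langle\mathcal R,\psi\rangle\big)\de^3\bx\,,\qquad
\mathcal P\psi=\partial_t\psi+\sum_j\partial_j(A_j^t\psi)-A_*^t\psi\,.
\end{equation}

\noindent\textbf{Step 2: the test function.}\quad
Put $t=\ep\tau$ and $\bx=\bx_0+\ep\by$. Taylor expansion of the coefficients gives
\[
\ep\mathcal P=\sum_{l<m}\ep^l\mathcal P_l+\ep^m\mathcal P^{\rm rem},\qquad
\mathcal P_0=\partial_\tau+\sum_jA_j^t(0,\bx_0)\,\partial_{y_j}\,.
\]
The coefficients of $\mathcal P_l$ are polynomial in $(\tau,\by)$. Those of $\mathcal P^{\rm rem}$ are $O((1+\tau+|\by|)^m)$, uniformly in $\ep$.

Choose an open ball $\mathcal N$ about $\bk$, not containing $-\bk$, such that $d\neq0$ on $\Gamma\times\mathcal N$. For a smooth amplitude $b(\omega,\bxi)\in\mathcal E$ with compact support in $\Gamma\times\mathcal N$, define
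\[
I[b](\tau,\by)=\oint_\Gamma\int e^{i(\omega\tau-\bxi\cdot\by)}\,b(\omega,\bxi)\,\de^3\bxi\,\de\omega\,.
\]
This function and its derivatives are $O(e^{-\gamma\tau}(1+|\by|)^{-N})$ for every $N$, in every seminorm of $\mathcal E$. Integration by parts, with $\partial_\omega$ taken along $\Gamma$, gives
\[
\mathcal P_0I[b]=I\big[i(\omega-\Sy(\bxi)^t)b\big]\,,\qquad \tau I[b]=I[i\partial_\omega b]\,,\qquad y_jI[b]=I[-i\partial_{\xi_j}b]\,.
\]
Hence $\mathcal P_lI[b]=I[\tilde{\mathcal P}_lb]$, where $\tilde{\mathcal P}_l$ preserves the class of amplitudes.

Take $\chi\in C_c^\infty(\mathcal N)$ with $\chi(\bk)=1$, and define
\[
b_0=\chi(\bxi)(\omega-\omega_0)^\mu(\omega-\Sy(\bxi)^t)^{-1}\be',\qquad
b_l=i\,(\omega-\Sy(\bxi)^t)^{-1}\sum_{j=1}^l\tilde{\mathcal P}_jb_{l-j}\quad(1\le l<m)\,.
\]
By Cauchy's theorem, $\mathcal P_0I[b_0]=0$. By construction, $\sum_{j=0}^l\mathcal P_jI[b_{l-j}]=0$ for $1\le l<m$. Set
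\[
\psi=\ep^{-3}\sum_{l<m}\ep^lI[b_l]\,.
\]
Let $|\cdot|_*$ denote the $L^1(\de^3\bx)$ norm of the supremum over $|\bv|\le\max(L,R)$. Then
\begin{equation}\label{psi}
|\psi(t)|_*\le Ce^{-\gamma t/\ep},\qquad |\mathcal P\psi(t)|_*\le C\ep^{m-1}(1+t/\ep)^me^{-\gamma t/\ep}.
\end{equation}

\noindent\textbf{Step 3: conclusion.}\quad
Fourier inversion and \eqref{res} give
\[
\int_{\RR^3}\langle w(0),\psi(0)\rangle\,\de^3\bx=4\pi^3\,\ep^{s+1/2}\big(c_*+O(\ep)\big)\,.
\]
On the other hand, integrate \eqref{dual} over $[0,T]$ and use \eqref{weq} and \eqref{psi}. The same quantity is then bounded in modulus by
\[
C\big(e^{-\gamma T/\ep}+\ep^m+\ep^{2r-9}\big)\le C\ep^{s+1},
\]
because $2r-9\ge s+1$. Since $c_*\neq0$, this is a contradiction as $\ep\to0$. $\blacksquare$

\begin{thebibliography}{99}\small
\bibitem{BDFG} D. Bian, B. Despr\'es, V. Fournet and E. Grenier, Landau damping in mixed hyperbolic-kinetic systems and thick sprays, arXiv:2505.02295.
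\bibitem{BT} J. W. Burby and C. Tronci, Variational approach to low-frequency kinetic-MHD in the current coupling scheme, arXiv:1608.06164.
\bibitem{CHHM} H. Cendra, D. D. Holm, M. J. W. Hoyle and J. E. Marsden, The Maxwell-Vlasov equations in Euler-Poincar\'e form, \emph{J. Math. Phys.} 39 (1998), 3138--3157.
\bibitem{CST} B. Cheng, E. S\"uli and C. Tronci, Existence of global weak solutions to a hybrid Vlasov-MHD model for magnetized plasmas, arXiv:1606.09583.
\bibitem{CBT} A. R. D. Close, J. W. Burby and C. Tronci, A low-frequency variational model for energetic particle effects in the pressure-coupling scheme, arXiv:1802.00978.
\bibitem{EHK} L. Ertzbischoff and D. Han-Kwan, On well-posedness for thick spray equations, arXiv:2303.09467.
\bibitem{FBD} V. Fournet, C. Buet and B. Despr\'es, Local-in-time existence of strong solutions to an averaged thick sprays model, \emph{Kinet. Relat. Models} (2024).
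\bibitem{Grenier} E. Grenier, Oscillations in quasineutral plasmas, \emph{Comm. Partial Differential Equations} 21 (1996), 363--394.
\bibitem{HKN} D. Han-Kwan and T. T. Nguyen, Ill-posedness of the hydrostatic Euler and singular Vlasov equations, arXiv:1507.01813.
\bibitem{HMR} D. D. Holm, J. E. Marsden and T. S. Ratiu, The Euler-Poincar\'e equations and semidirect products with applications to continuum theories, \emph{Adv. Math.} 137 (1998), 1--81.
\bibitem{HT} D. D. Holm and C. Tronci, Euler-Poincar\'e formulation of hybrid plasma models, arXiv:1012.0999.
\bibitem{KTM} D. A. Kaltsas, G. N. Throumoulopoulos and P. J. Morrison, Hamiltonian kinetic-Hall magnetohydrodynamics with fluid and kinetic ions in the current and pressure coupling schemes, arXiv:2106.13060.
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.
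\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, \emph{Duke Math. J.} 24 (1957), 627--646.
\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984, Chapter 2.
\bibitem{Metivier} G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem, arXiv:math/0611441.
\bibitem{NT} K. Ndoumajoud and B. Texier, On M\'etivier's Lax-Mizohata theorem and extensions to weak defects of hyperbolicity. Part one, arXiv:2012.08222.
\bibitem{Nishida} T. Nishida, A note on a theorem of Nirenberg, \emph{J. Differential Geom.} 12 (1977), 629--633.
\bibitem{Park} W. Park et al., Three-dimensional hybrid gyrokinetic-magnetohydrodynamics simulation, \emph{Phys. Fluids B} 4 (1992), 2033--2037.
\bibitem{RR} M. N. Rosenbluth and P. H. Rutherford, Excitation of Alfv\'en waves by high-energy ions in a tokamak, \emph{Phys. Rev. Lett.} 34 (1975), 1428--1431.
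\bibitem{Tronci} C. Tronci, Hamiltonian approach to hybrid plasma models, \emph{J. Phys. A} 43 (2010), 375501.
\bibitem{TTCM} C. Tronci, E. Tassi, E. Camporeale and P. J. Morrison, Hybrid Vlasov-MHD models: Hamiltonian vs. non-Hamiltonian, \emph{Plasma Phys. Control. Fusion} 56 (2014), 095008.
\bibitem{TTM} C. Tronci, E. Tassi and P. J. Morrison, Energy-Casimir stability of hybrid Vlasov-MHD models, arXiv:1410.1793.
\end{thebibliography}

\end{document}
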